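\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Heis}{\mathsf{H}}
\newcommand{\mk}{\mathfrak}
\newcommand{\Conj}{\textnormal{Conj}}
\newcommand{\CD}{\textnormal{CD}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\ord}{\textnormal{ord}}
\newcommand{\rad}{\textnormal{rad}}

\begin{document}

\title[Conjugacy separability growth and rational points]{Conjugacy separability growth of nilpotent groups and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

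\begin{abstract}
The conjugacy separability growth of a finitely generated nilpotent group is known to be polynomially bounded. We prove that it need not be equivalent to any power of $n$, even for non-abelian torsion-free groups of class two, and that every rational number $\ge 45$ occurs as an exact exponent. Both results come from a construction that encodes common divisors of values of integral forms.

We also show that this growth can change on passing to a subgroup of index two, and that it is not determined by the real Malcev completion and the profinite completion taken together.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the size of the finite quotients needed to tell apart the conjugacy classes of a nilpotent group. We ask which asymptotic behaviors occur, and on what features of the group they depend.

\subsection{Conjugacy separability growth}

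Let $\Gamma$ be a finitely generated group with a word length $|\cdot|$. For non-conjugate $x,y\in\Gamma$, let $\CD(x,y)$ be the least order of a finite quotient of $\Gamma$ in which the images of $x$ and $y$ are not conjugate. The {\em conjugacy separability growth} of $\Gamma$, introduced by Lawton, Louder and McReynolds \cite{LLM}, is
\[\Conj_\Gamma(n)=\max\{\CD(x,y):\ x,y\text{ not conjugate},\ |x|,|y|\le n\}.\]
We write $f\preceq g$ if $f(n)\le Cg(Cn)+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$. The $\simeq$-class of $\Conj_\Gamma$ is independent of the generating set.

Assume that $\Gamma$ is nilpotent. Then $\Conj_\Gamma$ is finite by a theorem of Blackburn \cite{Bla}. Pengitore \cite{Pen} proved that it is bounded above by a polynomial, and below by a positive power of $n$ unless $\Gamma$ is virtually abelian. He also showed that it is $\simeq n^{2k+1}$ for the integral Heisenberg group of dimension $2k+1$. Der\'e and Pengitore \cite{DP} extended the polynomial upper bound to twisted conjugacy and to virtually nilpotent groups. See \cite{DFP} for a survey.

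These works leave the exact behavior open. The problem has two parts.
\begin{itemize}
\item If $\Gamma$ is nilpotent and not virtually abelian, is $\Conj_\Gamma(n)\simeq n^\alpha$ for some $\alpha$, and is $\alpha$ an integer?
\item Is the $\simeq$-class of $\Conj_\Gamma$ determined by a Malcev completion of $\Gamma$, or by its profinite completion?
\end{itemize}
The model is Bou-Rabee's residual finiteness growth \cite{Bou}, in which elements are separated rather than conjugacy classes. For nilpotent groups, Der\'e and Matthys \cite{DM} show that it is an integral power of $\log n$, determined by the complex Malcev completion, and hence also by the profinite completion. We show that for conjugacy classes all the answers are negative, already for torsion-free groups of class two.

\subsection{The possible behaviors}

\begin{thm}[see \S\ref{snp}]\label{nonpower}
There exist a finitely generated torsion-free nilpotent group $\Gamma$ of class two and a number $\alpha>0$ such that
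\[0=\liminf_{n\to\infty}\frac{\Conj_\Gamma(n)}{n^\alpha}<\limsup_{n\to\infty}\frac{\Conj_\Gamma(n)}{n^\alpha}<\infty.\]
In particular, $\Conj_\Gamma$ is not equivalent to any power of $n$.
\end{thm}

The oscillation reflects the gaps between the heights of the rational points on an elliptic curve of rank one. When an exact exponent exists, it is far from being constrained to the integers.

\begin{thm}[see \S\ref{sra}]\label{rational}
For every rational number $\alpha\ge 45$, there is a finitely generated torsion-free nilpotent group $\Gamma$ of class two with $\Conj_\Gamma(n)\simeq n^\alpha$.
\end{thm}

We have not optimized the constant $45$. Proposition \ref{field} gives a group of Hirsch length $8$ with exponent $15/2$.

\subsection{Dependence on the completions}

For a commutative ring $R$, let $\Heis(R)$ be the group of upper unitriangular $3\times 3$ matrices over $R$. Let $\OO_K$ be the ring of integers of a number field $K$.

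\begin{thm}[see Section \ref{shei}]\label{invar}~
\begin{enumerate}[(i)]
\item\label{ind2} For each $m\ge 2$, the group $\Heis(\Z)^m$ has conjugacy separability growth $\simeq n^3$, while one of its subgroups of index two has conjugacy separability growth $\simeq n^{2m+1}$.
\item\label{prof} Consider the rings
\[R=\Z\times\Z\times\OO_{\Q(\sqrt{13},\sqrt{17})},\qquad R'=\OO_{\Q(\sqrt{13})}\times\OO_{\Q(\sqrt{17})}\times\OO_{\Q(\sqrt{221})}.\]
Then $\Heis(R)$ and $\Heis(R')$ are lattices in $\Heis(\R)^6$ with isomorphic profinite completions, but $\Conj_{\Heis(R)}(n)\simeq n^{12}$ and $\Conj_{\Heis(R')}(n)\simeq n^6$.
\end{enumerate}
\end{thm}

Thus, among nilpotent groups, conjugacy separability growth is not an invariant of commensurability, of quasi-isometry, or of the profinite completion.

\subsection{Rational points}

Theorems \ref{nonpower} and \ref{rational} follow from a general construction (Theorem \ref{main}). To integral forms $F_1,\dots,F_s$ we attach a group of class two whose conjugacy separability growth is governed by $\gcd(F_1(a),\dots,F_s(a))$, as $a$ ranges over primitive integral vectors. This divisor can be exceptionally large when some of the forms vanish at $a$, which is how rational points of varieties come in. Here is a further consequence.

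\begin{thm}[see \S\ref{sde}]\label{decide}
Suppose that some algorithm, given an integer $k$ and a presentation of a torsion-free nilpotent group $\Gamma$ of class two, decides whether $\Conj_\Gamma(n)\preceq n^k$. Then some algorithm decides whether a projective variety over $\Q$ has a rational point.
\end{thm}

The idea of encoding a variety in the commutator map of a group of class two is familiar from subgroup growth, notably from du Sautoy's group attached to an elliptic curve \cite{dS}. There it is the points over finite fields that are detected. Our lower bounds extend the mechanism used in \cite{Pen} for Heisenberg groups. For common divisors of values of forms viewed as heights, see Silverman \cite{Sil}. The rings in Theorem \ref{invar}(\ref{prof}) come from Gassmann's method (see \cite{Per}), applied to a biquadratic field that is a classical source of failures of the Hasse principle.

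\medskip\noindent{\bf Questions left open.}

In the example of Theorem \ref{nonpower}, the oscillation that we exhibit is smaller than any power of $n$. So we do not answer the following.

\begin{que}
Does $\log\Conj_\Gamma(n)/\log n$ converge for every finitely generated nilpotent group? Can its upper limit be irrational?
\end{que}

\begin{que}
Which numbers below $45$ are exact exponents?
\end{que}

\medskip\noindent{\bf Organization of the paper.}

Section \ref{schar} expresses $\CD$, in class two, in terms of characters of a central subgroup, and derives one criterion for lower bounds and one for upper bounds. Section \ref{shei} applies them to Heisenberg groups and proves Theorem \ref{invar}. Section \ref{sforms}, which does not rely on Section \ref{shei}, contains the main construction. The other three theorems are deduced from it in Section \ref{sappl}.

\section{Characters of groups of class two}\label{schar}

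\subsection{Setting}

Let $V$ and $W$ be free abelian groups of finite rank. We fix bases, denote by $|\cdot|$ the sup norms, and write $V^*=\Hom(V,\Z)$. We consider a central extension
\[0\to W\to\Gamma\to V\to 0\]
whose commutator map $B:\Lambda^2V\to W$ has finite cokernel. We may write $\Gamma=V\times W$ with a bilinear cocycle. The word length of $(v,w)$ is then comparable to $|v|+|w|^{1/2}$, and the conjugacy class of $(v,w)$ is $\{v\}\times(w+B(v,V))$. The notation $\ll$ indicates an inequality up to a constant factor depending only on $\Gamma$ and these choices.

Composition with $B$ identifies $\Phi=\Hom(W,\Z)$ with a subgroup of $\Lambda^2V^*$, the group of integral alternating forms on $V$. Every subgroup $\Phi\subset\Lambda^2V^*$ arises in this way. Indeed, take $W=\Hom(\Phi,\Z)$, set $B(v,v')(\phi)=\phi(v,v')$, and use the cocycle $(v,v')\mapsto\sum_{i<j}v_iv'_jB(e_i,e_j)$. We denote the resulting torsion-free group by $\Gamma_\Phi$.

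\begin{defn}
A {\em character} is a homomorphism $\chi:W\to\Q/\Z$. Its {\em radical} is $\rad(\chi)=\{v\in V:\chi(B(v,V))=0\}$, and its {\em cost} is
\[\kappa(\chi)=\ord(\chi)\,[V:\rad(\chi)].\]
\end{defn}

Each $\phi\in\Phi\otimes\Q$ gives a character by reduction modulo $\Z$, and we write $\kappa(\phi)$ for its cost. Let $q,q_i$ be positive integers and let $\xi_i,\xi_i'\in V^*$. Then
\begin{equation}\label{cost}
q\phi\in\Phi\quad\text{and}\quad\phi=\sum_i\frac{\xi_i\wedge\xi'_i}{q_i}\qquad\Longrightarrow\qquad\kappa(\phi)\le q\prod_iq_i^2,
\end{equation}
because the radical contains every $v$ such that $q_i$ divides $\xi_i(v)$ and $\xi_i'(v)$ for all $i$. We say that an element of $\Phi$ has {\em width} $\le\rho$ if it is a sum of $\rho$ forms $\xi\wedge\xi'$ with $\xi,\xi'\in V^*$. For such an element $\omega$, (\ref{cost}) gives $\kappa(\omega/q)\le q^{2\rho+1}$.

\begin{lem}\label{formula}
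Let $x\in\Gamma$ have image $v$ in $V$, and let $w\in W\smallsetminus B(v,V)$. Then
\[\CD(x,xw)=\min\{\kappa(\chi):\ \chi(B(v,V))=0,\ \chi(w)\neq 0\}.\]
\end{lem}
\begin{proof}
Let $\chi$ be as on the right. In $\Gamma/\ker\chi$, the preimage of $\rad(\chi)$ is central. It is an extension of the free abelian group $\rad(\chi)$ by $W/\ker\chi$, so the latter has a complement in it. Dividing by this complement gives a quotient of order $\kappa(\chi)$, in which $x$ is central and differs from $xw$.

Conversely, let $Q$ be a finite quotient in which $x$ and $xw$ are not conjugate, and let $\overline W$ be the image of $W$. The image of $w$ lies outside that of $B(v,V)$. So some $\chi$ as in the statement factors through $\overline W$. The kernel of $V\to Q/\overline W$ lies in $\rad(\chi)$, whence $|Q|=|\overline W|\,|Q/\overline W|\ge\kappa(\chi)$.
\end{proof}

\subsection{Reduction to torsion}

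Let $T(v)$ be the torsion subgroup of $W/B(v,V)$. Let $\tau(v)$ be the largest value of the minimum in Lemma \ref{formula}, as $w$ ranges over representatives of the nonzero elements of $T(v)$. Set $\tau(v)=1$ if $T(v)=0$.

\begin{lem}\label{torsion}
We have $\displaystyle\max_{|v|\le n}\tau(v)\preceq\Conj_\Gamma(n)\preceq n+\max_{|v|\le n}\tau(v)$.
\end{lem}
\begin{proof}
An element of $T(v)$ is represented by some $B(v,u)$ with $u\in V\otimes\Q$. Reducing $u$ modulo $V$ gives a representative of norm $\ll|v|$. This proves the first inequality.

For the second, let $x,y$ be non-conjugate of length $\le n$. If their images in $V$ differ, a cyclic quotient of order $\ll n$ separates them. Otherwise $y=xw$ with $|w|\ll n^2$, and the common image $v$ satisfies $|v|\ll n$. If $w$ is torsion modulo $B(v,V)$, then $\CD(x,y)\le\tau(v)$. If it is not, Cramer's rule gives $\phi\in\Phi$ vanishing on $B(v,V)$ with $0<|\phi(w)|\le (2n)^{O(1)}$. Some prime $p\ll\log(2n)$ does not divide $\phi(w)$, and then $\CD(x,y)\le\kappa(\phi/p)\le p^{1+\mathrm{rk}\,V}\ll n$.
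\end{proof}

\begin{lem}\label{lower}
Suppose that $T(v)$ has an element of order $q$, where $q>1$ is a prime power. Then there is a character $\chi$, of order divisible by $q$, such that $\tau(v)\ge\kappa(\chi)\gg q^3$.
\end{lem}
\begin{proof}
Let $w_0$ represent such an element, let $p$ be the prime dividing $q$, and set $w=(q/p)w_0$. Let $\chi$ attain the minimum of Lemma \ref{formula} for $w$. Then $\chi(w_0)$ has order $q$. If $\iota$ is the exponent of the cokernel of $B$, the form $\chi\circ B$ has order $s\ge q/\iota$. This alternating form is non-degenerate on $V/\rad(\chi)$. Hence this group is a direct square of exponent $s$, and its order is at least $s^2$.
\end{proof}

For upper bounds we use the transpose of $B(v,\cdot)$, namely
\[M_v:\Phi\to V^*,\qquad M_v\phi=\phi(v,\cdot).\]
We extend it to all rational alternating forms, so that $M_v(\xi\wedge\xi')=\xi(v)\xi'-\xi'(v)\xi$. Let $N(v)=V^*\cap M_v(\Phi\otimes\Q)$, which is contained in the annihilator $v^\perp$ of $v$. A matrix and its transpose have the same elementary divisors, so
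\begin{equation}\label{dual}
T(v)\cong N(v)/M_v(\Phi).
\end{equation}

\begin{lem}\label{upper}
Let $(\phi_i)$ be a family in $\Phi\otimes\Q$ such that the $M_v\phi_i$ belong to $N(v)$ and generate it. If $\kappa(\phi_i)\le K$ for all $i$, where $K\ge 1$, then $\tau(v)\le K$.
\end{lem}
\begin{proof}
The character of each $\phi_i$ vanishes on $B(v,V)$. Let $w=B(v,u)\in W$, with $u\in V\otimes\Q$, be killed by all these characters. As $\phi_i(w)=(M_v\phi_i)(u)$, every element of $N(v)$ is integral on $u$. Since $N(v)$ is a direct summand of $V^*$, there is $u'\in V$ such that $N(v)$ vanishes on $u-u'$. Then $B(v,u-u')=0$, so $w\in B(v,V)$. Thus each nonzero element of $T(v)$ is detected by some $\phi_i$.
\end{proof}

\section{Heisenberg groups}\label{shei}

\subsection{Rings of integers}

\begin{prop}\label{field}
Let $\OO$ be the ring of integers of a number field of degree $d$. Then $\Conj_{\Heis(\OO)}(n)\simeq n^{3d}$. If $d\ge 2$, the quotient of $\Heis(\OO)$ by the subgroup $\Z$ of its center $\OO$ has conjugacy separability growth $\simeq n^{5d/2}$.
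\end{prop}
\begin{proof}
Here $V=\OO^2$, the group $W$ is $\OO$ or $\OO/\Z$, and $B$ is induced by the determinant. View a character $\chi$ as a character of $\OO$, and let $\mk f$ be the largest ideal in its kernel. Then $\rad(\chi)=\mk f\times\mk f$, so
\[\kappa(\chi)=\ord(\chi)\,[\OO:\mk f]^2.\]
Let $0<|v|\le n$. If $\chi$ kills $B(v,V)$, then $\mk f$ contains both coordinates of $v$, and so $[\OO:\mk f]\ll n^d$. Fix a totally split prime $p$, with prime factors $\mk p_1,\dots,\mk p_d$.

Suppose that $W=\OO$. As $\ord(\chi)\le[\OO:\mk f]$, we get $\tau(v)\ll n^{3d}$. By Minkowski's theorem, there is a nonzero $a\in\mk p_1^k$ with $|a|\ll p^{k/d}$. For $v=(a,0)$, the group $T(v)=\OO/a\OO$ maps onto $\Z/p^k$. So $\tau(v)\gg p^{3k}$ by Lemma \ref{lower}.

Suppose that $W=\OO/\Z$. An integer $j$ lies in $\mk f$ exactly when $j\chi=0$. So $1$ has order $\ord(\chi)$ in $\OO/\mk f$. It also lies in the kernel of $\chi$, whence $[\OO:\mk f]\ge\ord(\chi)^2$. Therefore
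\[\ord(\chi)^5\le\kappa(\chi)\le[\OO:\mk f]^{5/2},\]
and $\tau(v)\ll n^{5d/2}$. Now take a nonzero $a\in(\mk p_1\mk p_2)^k$ with $|a|\ll p^{2k/d}$, and $v=(a,0)$. Then $T(v)=\OO/(a\OO+\Z)$ maps onto $\Z/p^k$. The character given by Lemma \ref{lower} shows that $\tau(v)\ge p^{5k}$.

In both cases Lemma \ref{torsion} concludes.
\end{proof}

Note that $\Conj_{\Gamma_1\times\Gamma_2}\simeq\max(\Conj_{\Gamma_1},\Conj_{\Gamma_2})$. Indeed, non-conjugate elements of the product are non-conjugate in one of the factors. Conversely, a homomorphism on the product separating two classes of $\Gamma_i$ restricts to one on $\Gamma_i$ that separates them.

\begin{proof}[Proof of Theorem \ref{invar}(\ref{prof})]
The two growth rates follow from this remark and Proposition \ref{field}. All the fields involved are totally real, so both groups are lattices in $\Heis(\R)^6$.

Let $G\cong(\Z/2)^2$ be the Galois group of $\Q(\sqrt{13},\sqrt{17})$, and let $G_1,G_2,G_3$ be its subgroups of order two. The \'etale algebras $R\otimes\Q$ and $R'\otimes\Q$ correspond to the $G$-sets
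\[\{*\}\sqcup\{*\}\sqcup G\qquad\text{and}\qquad G/G_1\sqcup G/G_2\sqcup G/G_3.\]
Under each $G_i$, both consist of two fixed points and two free orbits. The only ramified primes are $13$ and $17$, and each is a square modulo the other. Hence all decomposition groups are cyclic, and $R\otimes\Q_p\cong R'\otimes\Q_p$ for every $p$. Passing to maximal orders gives $R\otimes\Z_p\cong R'\otimes\Z_p$. So the profinite completions $\prod_p\Heis(R\otimes\Z_p)$ and $\prod_p\Heis(R'\otimes\Z_p)$ are isomorphic.
\end{proof}

\subsection{A subgroup of index two}

\begin{proof}[Proof of Theorem \ref{invar}(\ref{ind2})]
The assertion on $\Heis(\Z)^m$ follows as above. Let $\Gamma$ be the preimage in $\Heis(\Z)^m$ of
\[V=\{(a_i,b_i)_{1\le i\le m}\in\Z^{2m}:\ b_1+\dots+b_m\text{ is even}\}.\]
Here $W=\Z^m$. Write a character as $\chi=(\chi_1,\dots,\chi_m)$, with $\chi_i$ of order $q_i$. Since $2\Z^{2m}\subset V\subset\Z^{2m}$, the index $[V:\rad(\chi)]$ is comparable to $\prod q_i^2$.

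Let $|v|\le n$, and let $w$ represent a nonzero element of $T(v)$. Choose $\chi$ killing $B(v,V)$ but not $w$. We may take $\chi$ of prime power order. We may also take $\chi_i=0$ whenever the $i$-th component of $v$ is zero, as the $i$-th coordinate then vanishes on $w$ and on $B(v,V)$. For the other $i$ we have $q_i\ll n$, because $\chi$ kills $B(v,2\Z^{2m})$. Since $\ord(\chi)=\max q_i$, we obtain $\tau(v)\ll n^{2m+1}$.

Now let all components of $v$ be $(2^k,0)$. Then $B(v,V)$ consists of the vectors $2^ks$ with $s\in\Z^m$ and $\sum s_i$ even. A character killing $B(v,V)$ but not $2^ke_1$ takes the value $1/2$ at every $2^ke_i$. So all the $q_i$ exceed $2^k$, and $\tau(v)\gg 2^{k(2m+1)}$.
\end{proof}

\section{The group attached to a family of forms}\label{sforms}

\subsection{Construction and statement}

Let $A$ be a free abelian group of finite rank, with coordinates $x_i$. Let $S^k$ be the group of forms of degree $k$ in the $x_i$ with integer coefficients, so that $S^1=A^*$. Let $F_1,\dots,F_s$ be integral forms of degrees $e_1,\dots,e_s\ge 1$. Suppose that $F_j$ can be written as an integral form in $\rho_j$ elements of $S^1$, and let $r=\max(2,\rho_1,\dots,\rho_s)$.

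Fix $m\ge\max(3,e_1,\dots,e_s)$, and set $V=A\oplus\Hom(S^{m-1},\Z)$. Thus $V^*=S^1\oplus S^{m-1}$, and
\[\Lambda^2V^*=\Lambda^2S^1\oplus(S^1\otimes S^{m-1})\oplus\Lambda^2S^{m-1},\]
where $\ell\otimes G$ is identified with $\ell\wedge G$. Let $\mu:S^1\otimes S^{m-1}\to S^m$ be multiplication. Define
\[\Psi=\mu^{-1}\Big(\sum_jF_jS^{m-e_j}\Big),\qquad\Phi=\Lambda^2S^1\oplus\Psi\oplus\Lambda^2S^{m-1},\qquad\Gamma=\Gamma_\Phi.\]

Call $a\in A$ {\em admissible} if it is primitive and the $F_j(a)$ are not all zero. For such $a$, put
\[g(a)=\gcd(F_1(a),\dots,F_s(a)),\qquad\rho(a)=\max\{\rho_j:F_j(a)\ne 0\}.\]
Let $\pi(n)$ be the largest prime power dividing $g(a)$ for some admissible $a$ with $|a|\le n$. Empty maxima are taken to be $1$.

\begin{thm}\label{main}
We have
\[\pi(n)^3\ \preceq\ \Conj_\Gamma(n)\ \preceq\ n^{6r+21}+\max_{c|a|\le n}c^2\big(c\,g(a)\big)^{2\rho(a)+1},\]
where the maximum is over admissible $a$ and integers $c\ge 1$.
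\end{thm}

The point is that the exponent $6r+21$ depends neither on the degrees of the forms nor on the rank of $A$. By Lemma \ref{torsion}, the theorem follows from Lemmas \ref{bzero} and \ref{bnonzero} below, which estimate $\tau(v)$ according to whether $v$ lies in $A$.

\subsection{Vectors in $A$}

\begin{lem}\label{bzero}
Let $v=(ca,0)$, with $a$ primitive and $c\ge 1$. If $a$ is not admissible, then $\tau(v)\le c^5$. If $a$ is admissible, then
\[\tau(v)\le c^2\big(c\,g(a)\big)^{2\rho(a)+1},\]
and $\tau(v)\gg q^3$ for every prime power $q$ dividing $g(a)$.
\end{lem}
\begin{proof}
Choose $u\in S^1$ with $u(a)=1$, so that $S^1=\Z u\oplus a^\perp$. The forms in $S^{m-1}$ vanishing at $a$ make up the subgroup $J=a^\perp S^{m-2}$. Set $N_0=a^\perp\oplus J$. We have $v^\perp=a^\perp\oplus S^{m-1}$, and evaluating the second component at $a$ identifies $v^\perp/N_0$ with $\Z$.

For $\ell\in a^\perp$ and $G\in S^{m-2}$, we have
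\[M_v(u\wedge\ell)=c\,\ell,\qquad M_v(u\otimes\ell G-\ell\otimes uG)=c\,\ell G.\]
Both arguments lie in $\Phi$, the second being in $\ker\mu$. Dividing them by $c$, we see that $N_0\subset N(v)$, and that $N_0$ is generated by elements $M_v\phi$ with $\kappa(\phi)\le c^5$.

For $\psi\in\Psi$, the image of $M_v\psi$ in $v^\perp/N_0=\Z$ is $c\,\mu(\psi)(a)$. The other two summands of $\Phi$ map to zero there. If $a$ is not admissible, it follows that $N(v)=N_0$, and Lemma \ref{upper} gives $\tau(v)\le c^5$.

Let $a$ be admissible, and write $g=g(a)$. The image of $M_v(\Phi)$ in $\Z$ is then $cg\Z$. So $N(v)=v^\perp$, and $N(v)/M_v(\Phi)$ maps onto $\Z/cg$. The lower bound follows from (\ref{dual}) and Lemma \ref{lower}.

For the upper bound, consider $j$ with $F_j(a)\neq 0$, and write $F_j$ as a form in $\lambda_1,\dots,\lambda_{\rho_j}\in S^1$. Put $\ell_i=\lambda_i-\lambda_i(a)u\in a^\perp$. Expanding in the $\ell_i$ and $u$ gives
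\[F_j\,u^{m-e_j}=F_j(a)u^m+\sum_{i=1}^{\rho_j}\ell_iG_i,\qquad G_i\in S^{m-1}.\]
Hence $\psi_j=F_j(a)\,u\otimes u^{m-1}+\sum_i\ell_i\otimes G_i$ belongs to $\Psi$. Set $\phi_j=\psi_j/(cg)$. Then
\[M_v\phi_j=\frac{F_j(a)}{g}\,u^{m-1}.\]
These elements are integral, and together they generate $N(v)/N_0$. The first term of $\phi_j$ has denominator dividing $c$, so (\ref{cost}) gives $\kappa(\phi_j)\le cg\cdot c^2\cdot(cg)^{2\rho_j}$. The claimed bound is at least $c^5$, so Lemma \ref{upper} concludes.
\end{proof}

\subsection{Vectors outside $A$}

\begin{lem}\label{bnonzero}
Let $v=(a,b)$ with $b\neq 0$ and $|v|\le n$. Then $\tau(v)\ll n^{6r+21}$.
\end{lem}
\begin{proof}
The kernel of $\mu$ is generated by the elements $x_i\otimes x_jG-x_j\otimes x_iG$. Each product $F_jG$ of degree $m$ has a preimage under $\mu$ of width $\le\rho_j$. So we can fix a finite generating set $\Sigma$ of $\Phi$, independent of $v$, whose elements have width $\le r$.

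Define a nonzero vector $a'\in A$ with $|a'|\ll n$ as follows. If $a\neq 0$, take $a'=a$. If $a=0$, choose a monomial $G\in S^{m-2}$ such that $\ell\mapsto b(\ell G)$ is nonzero on $S^1$, and define $a'$ by $\ell(a')=b(\ell G)$. Let $\alpha$ and $\beta$ be the greatest common divisors of the coordinates of $a'$ and of $b$. Set
\[N_0=a'^\perp\oplus b^\perp\subset S^1\oplus S^{m-1}.\]
Since $a\in\{0,a'\}$, we have $N_0\subset v^\perp$, and evaluation at $(a'/\alpha,0)$ embeds $v^\perp/N_0$ in $\Z$.

We claim that for each $\nu=(\nu_1,\nu_2)\in N_0$, there is $\omega_\nu\in\Phi$ of width $\le 3$ with
\[M_v\omega_\nu=\alpha\beta\nu.\]
Choose $u\in S^1$ with $u(a')=\alpha$, and $u'\in S^{m-1}$ with $b(u')=\beta$. Then $M_v(u'\wedge\nu_2)=\beta\nu_2$. If $a\ne 0$, then $M_v(u\wedge\nu_1)=\alpha\nu_1$. If $a=0$, then
\[M_v(u\otimes\nu_1G-\nu_1\otimes uG)=-b(\nu_1G)\,u+b(uG)\,\nu_1=\alpha\nu_1.\]
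The claim follows. In particular $N_0\subset N(v)$, and each $\nu\in N_0$ equals $M_v\phi$ for some $\phi$ with $\kappa(\phi)\le(\alpha\beta)^7\ll n^{14}$. If $N(v)=N_0$, Lemma \ref{upper} applies.

Otherwise $N(v)/N_0$ is infinite cyclic, and the image of $M_v(\Phi)$ in it has some finite index $k$. For some $\sigma\in\Sigma$, the integer $(M_v\sigma)(a'/\alpha,0)$ is nonzero. It is a multiple of $k$, and its absolute value is $\ll n^2/\alpha$. Therefore
\[\alpha\beta k\ll n^3.\]
For each $\sigma\in\Sigma$, write $M_v\sigma=k\xi_\sigma+\nu_\sigma$, with $\xi_\sigma\in N(v)$ and $\nu_\sigma\in N_0$. The $\xi_\sigma$ generate $N(v)/N_0$, and
\[\xi_\sigma=M_v\phi_\sigma,\qquad\text{where}\quad\phi_\sigma=\frac{\alpha\beta\sigma-\omega_{\nu_\sigma}}{\alpha\beta k}.\]
The numerator lies in $\Phi$ and has width $\le r+3$. So $\kappa(\phi_\sigma)\le(\alpha\beta k)^{2r+7}\ll n^{6r+21}$, and Lemma \ref{upper} concludes.
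\end{proof}

\section{Applications}\label{sappl}

\subsection{Rational exponents}\label{sra}

\begin{proof}[Proof of Theorem \ref{rational}]
Write $\alpha=3d/f$ with integers $d\geq 1$ and $f\ge 2$. On $A=\Z^{f+1}$, with coordinates $x_0,\dots,x_f$, take the forms
\[x_ix_j-x_kx_l\quad(i+j=k+l,\ \{i,j\}\neq\{k,l\}),\qquad x_1^d,\qquad x_f^d.\]
We can take $\rho_j=4$ for the quadrics and $\rho_j=1$ for the last two forms. So $6r+21=45$.

Let $a$ be admissible, with $c|a|\le n$. If some quadric is nonzero at $a$, then $g(a)\le 2|a|^2$. The corresponding term in Theorem \ref{main} is $\ll c^{11}|a|^{18}\le n^{18}$.

Otherwise $a$ lies on the rational normal curve, so $a=\pm(s^f,s^{f-1}t,\dots,t^f)$ with $s,t$ coprime. Then $\rho(a)=1$ and $g(a)=|t|^d\le|a|^{d/f}$. The corresponding term is at most $c^5|a|^\alpha\le n^\alpha$. Thus $\Conj_\Gamma(n)\preceq n^\alpha$.

Finally, take $s=1$, and let $t$ be the largest power of $2$ with $t^f\le n$. This gives $\pi(n)\gg n^{d/f}$, whence $\Conj_\Gamma(n)\succeq n^\alpha$.
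\end{proof}

\subsection{A growth that is not a power}\label{snp}

Let $E\subset\PP^2$ be an elliptic curve in Weierstrass form with $E(\Q)$ infinite cyclic, for instance $y^2+y=x^3-x$ (curve 37A of \cite{Cre}). Let $U$ be the set of primitive vectors in $\Z^3$ that represent points of $E(\Q)$. By the N\'eron--Tate theorem \cite[\S B.5]{HS}, there is $h>0$ such that the vectors representing the $k$-th multiple of a generator satisfy $\log|u|=hk^2+O(1)$. For $t\ge 1$, put
\[H(t)=\max\{|u|:\ u\in U,\ |u|^2\le t\}.\]
This function is non-decreasing. The gaps between the numbers $hk^2$ are unbounded, so
\begin{equation}\label{gaps}
1\le H(t)\le t^{1/2},\qquad\liminf_{t\to\infty}H(t)/t^{1/2}=0.
\end{equation}

We need large prime powers attached to the points of $E$. They are supplied by auxiliary variables.

\begin{lem}\label{repr}
There is an absolute constant $C$ with the following property. For every primitive $u\in\Z^3$ and every integer $L$ with $|L|\le|u|^3$, there is an integral bilinear form $y$ on $\Z^3$ with $y(u,u)=L$ and $|y|\le C|u|$.
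\end{lem}
\begin{proof}
For any integer $L'$, the equation $\sum u_iz_i=L'$ has an integral solution. It also has a real solution of norm $\le|L'|/|u|$. The real solutions of the homogeneous equation are spanned by the integral vectors $u_ie_j-u_je_i$. So there is an integral solution of norm $O(|L'|/|u|+|u|)$.

Apply this first to write $L=\sum_iu_iL_i$ with $L_i=O(|u|^2)$. Apply it again to write $L_i=\sum_ju_jy_{ij}$ with $y_{ij}=O(|u|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonpower}]
Write vectors of $\Z^{12}$ as $\eta=(y,y')$, where $y$ is a bilinear form on $\Z^3$ and $y'\in\Z^3$. Consider the variety
\[\{(u,\eta)\in\PP^2\times\PP^{11}:\ u\in E,\ u\wedge y'=0\}.\]
Let $Y$ be its image under the closed embedding given by all monomials of bidegree $(5,5)$, and let $A$ be the lattice with coordinates indexed by these monomials. Up to sign, a primitive $a\in A$ on $Y$ is the vector of monomials of a pair $(u,\eta)$, where $u\in U$, the vector $\eta$ is primitive, and $y'\in\Z u$. We have $|a|=(|u||\eta|)^5$.

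The polynomial
\[P(u,\eta)=y(y',u)\,y(u,u)^2\]
has bidegree $(5,4)$. So there are integral linear forms $\lambda_1,\dots,\lambda_{12}$ on $A$ with $\lambda_i(a)=P(u,\eta)\eta_i$.

Fix integral forms of degree $\le D$ defining $Y$. We apply Theorem \ref{main} to these forms together with $\lambda_1^e,\dots,\lambda_{12}^e$, where $e\ge 3$ is chosen below. We take $\rho_j=1$ for the forms $\lambda_i^e$, and $\rho_j=r=\mathrm{rk}\,A$ for the others. An admissible $a$ on $Y$ then has $\rho(a)=1$ and $g(a)=|P(u,\eta)|^e$.

\smallskip\noindent{\em Upper bound.} Write $n=t^5$, and let $a$ be admissible with $c|a|\le n$. If $a$ is not on $Y$, then $g(a)\ll|a|^D$. The corresponding term in Theorem \ref{main} is $\ll n^{2+D(2r+1)}$. As $r$ and $D$ do not depend on $e$, we can choose $e$ so that
\[12e/5\ \ge\ \max\big(6r+21,\ 2+D(2r+1)\big).\]

If $a$ is on $Y$, then $P(u,\eta)\neq 0$. Hence $y'$ is a nonzero multiple of $u$, and $|\eta|\ge|u|$. Therefore $|u|^2\le|u||\eta|\le tc^{-1/5}$, and in particular $|u|\le H(t)$. It follows that
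\[|P(u,\eta)|\ll|u|^5|\eta|^4\le H(t)\,t^4c^{-4/5}.\]
Since $12e/5\ge 5$, we obtain $c^5g(a)^3\ll(H(t)t^4)^{3e}$. Altogether,
\[\Conj_\Gamma(n)\preceq H(n^{1/5})^{3e}\,n^{12e/5}.\]
Put $\alpha=27e/10$. By (\ref{gaps}), the ratio $\Conj_\Gamma(n)/n^\alpha$ is bounded and has lower limit zero.

\smallskip\noindent{\em Lower bound.} Let $u\in U$, and let $L$ be the largest power of $2$ not exceeding $|u|^3$. Take $y$ from Lemma \ref{repr}, and $y'=u$. Then $\eta$ is primitive, $|\eta|\ll|u|$, and $P(u,\eta)=L^3$. The corresponding vector $a$ is admissible, with $|a|\ll|u|^{10}$. Moreover $g(a)=L^{3e}$ is a power of $2$, and $g(a)\gg|u|^{9e}$. By Theorem \ref{main}, there is a constant $C$ such that
\[\Conj_\Gamma(C|u|^{10})\gg|u|^{27e}=(|u|^{10})^\alpha\]
for all large $u\in U$. As $U$ is infinite, the upper limit of $\Conj_\Gamma(n)/n^\alpha$ is positive.

Finally, if $\Conj_\Gamma(n)\simeq n^{\alpha'}$, then $\Conj_\Gamma(n)/n^{\alpha'}$ stays between two positive constants. The upper limit forces $\alpha'=\alpha$, and the lower limit excludes this.
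\end{proof}

\subsection{Detecting rational points}\label{sde}

\begin{proof}[Proof of Theorem \ref{decide}]
Let $X\subset\PP^{N}$ be defined by integral forms $f_j(x_0,\dots,x_N)$ of positive degree $\le D$. Put $r=N+2$ and $k=\max(6r+21,\,2+D(2r+1))$. Add a variable $z$, and let $\Gamma$ be the group attached to the forms $f_j(x)$ and $x_iz^k$, for $0\le i\le N$. A presentation of $\Gamma$ can be computed from the $f_j$.

Suppose that $X(\Q)$ is empty. An admissible $a=(x,z)$ has $x\neq 0$, so some $f_j(x)$ is nonzero, and $g(a)\ll|a|^D$. Theorem \ref{main} gives $\Conj_\Gamma(n)\preceq n^k$.

Suppose instead that a primitive vector $x$ represents a point of $X(\Q)$. Then $a=(x,2^l)$ is admissible, with $g(a)=2^{lk}$, for every $l\geq 0$. Theorem \ref{main} gives $\Conj_\Gamma(n)\succeq n^{3k}$.

Hence $\Conj_\Gamma(n)\preceq n^k$ if and only if $X(\Q)$ is empty.
\end{proof}

\end{document}
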